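\documentclass[aps,twocolumn,showpacs,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{\mathrm{Prob}}

\begin{document}

\title{Sharp bound on the entropic index and absence of fat tails
in Tsallis' thermostatistics of interacting systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\pacs{05.20.-y, 05.70.Ce, 05.90.+m}

\begin{abstract}
The restriction $q<1+2/DN$ on classical Hamiltonian systems discussed in
\cite{comment,lutsko-boon} is replaced by the sharp condition
$\limsup N(q-1)\le 1/c^*$, where $c^*$ is fixed by the caloric curve and by the
temperature of the state. We also prove that the one-particle momentum
distribution can tend to a fat-tailed $q$-Gaussian only if the specific heat is
constant. For Lennard-Jones fluids, anharmonic chains and rotors with
interactions of any range, every limiting distribution has a Gaussian bound on
its tails, however $q$ depends on $N$. This rules out the $q$-Gaussian marginal
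suggested in \cite{cirto}.
\end{abstract}

\maketitle

In a Comment \cite{comment} on the work of Plastino and Rocca \cite{plastino},
Boon and Lutsko trace the divergence of the $q$-partition function to the kinetic
energy, which confines the index of any classical $N$-particle system to
$q<1+{\mathcal O}(1/N)$. They infer that the formalism cannot account for fat
tails when $N$ is large. The argument leaves two problems. The bound expresses the
convergence of an integral, and does not tell for which $q$ a state of given
temperature exists. It also concerns the $N$-body distribution, whereas the tails
that are measured belong to one-particle distributions, whose index may be far
from one. Both problems are treated below for general potentials.

Take unit masses, $k_B=1$, and
\begin{equation}
H=\frac12\sum_{j=1}^{DN}p_j^2+V(x),\qquad DN\ge2 ,
\end{equation}
where $V$ may depend on $N$ and may take the value $+\infty$. The zero of energy
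is the essential infimum of $V$, and the Gibbs partition function
$Z_N(b)=\int e^{-bH}d\Gamma$ is supposed finite for all $b>0$. The formalism
\cite{tsallis} consists of three prescriptions: (i)~the entropy is
\begin{equation}
S_q=\frac{1-\int\rho^q\,d\Gamma}{q-1},
\end{equation}
with $d\Gamma$ in units of $\hbar^{DN}$; (ii)~$\rho$ is normalized;
(iii)~the internal energy $U$ is the mean of $H$ in the escort distribution
$P_q\propto\rho^q$.

For $q>1$ the resulting $q$-exponential \cite{lutsko-boon} can be written as
\begin{equation}
f(\Gamma)\propto\left(a+H\right)^{-s},
\label{state}
\end{equation}
with $s=1/(q-1)$ for $f=\rho$ and $s=q/(q-1)$ for $f=P_q$. Either choice may be
made in what follows, and we call any normalized distribution (\ref{state}) a
Tsallis state. Convergence at large momenta requires
\begin{equation}
\nu\equiv s-DN/2>0 .
\label{old}
\end{equation}
We must also have $a\ge0$, since otherwise there is a non-integrable singularity
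at $H=-a$. Conversely, a normalizable $\rho$ of this form maximizes $S_q$ at its
own energy, because H\"older's inequality gives, for every competitor $\rho'$,
$1\le(a+U)\int\rho'^q\,d\Gamma\,[\int(a+H)^{-1/(q-1)}d\Gamma]^{q-1}$, with
equality for $\rho'=\rho$.

Euler's integral for $\Gamma(s)$ turns (\ref{state}) into a mixture of Gibbs
states. This is Hilhorst's formula \cite{tsallis}, familiar from superstatistics
\cite{beck-cohen}:
\begin{equation}
f=\int_0^\infty\frac{e^{-bH}}{Z_N(b)}\,w(b)\,\frac{db}{b},\qquad
w(b)\propto b^{s}e^{-ab}Z_N(b).
\label{mix}
\end{equation}
A momentum component $p_1$ is therefore Maxwellian with a random inverse
temperature $b$, of law $\mu_N=w\,db/b$. Its characteristic function is the
Laplace transform of the law of $1/b$. Hence $p_1$ converges in law if and only
if $1/b$ does, and each limit determines the other.

Condition (\ref{old}), which for $\rho$ reads $q<1+2/DN$, was obtained in
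\cite{boon-lutsko} for the ideal gas and in \cite{lutsko-boon} for general
potentials. By itself it does not exclude fat tails. If
$Z_N(b)\propto b^{-C}$, as for hard spheres or harmonic solids, the choice
$s=C+\kappa$ with fixed $a>0$ and $\kappa>1$ makes $\mu_N$ a gamma law. The density
of $p_1$ is then proportional to $(a+p_1^2/2)^{-\kappa-1/2}$ for every $N$. This is
a $q$-Gaussian of index $q_m=1+2/(2\kappa+1)$, although $q-1={\mathcal O}(1/N)$.
For free particles the mechanism is known as the invariance of the kappa index
\cite{livadiotis}. Cirto, Assis and Tsallis \cite{cirto} remarked that the marginal
of (\ref{state}) is unknown for rotors with long-range interactions, and suggested
that it may be a $q$-Gaussian as $N\to\infty$. A distribution of the form
(\ref{state}), derived from a linear energy constraint, has again been proposed
for such systems in \cite{dognini}. Among related work, the scaling
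$1/(q-1)\propto N$ is used in \cite{botet,parvan}, and the local condition
$(q-1)C<1$ on the heat capacity appears in \cite{ishihara}. The idea of testing a
generalized ensemble by a global supporting curve comes from \cite{costeniuc},
where it is applied to the microcanonical entropy.

To state our results, put $\varphi_N(b)=N^{-1}\ln[Z_N(b)/Z_N(1)]$, a convex
decreasing function. We assume that there is a thermodynamic limit and a uniform
high-temperature behavior:
\begin{align}
&\varphi_N(b)\to\varphi(b)\in{\mathbb R}\quad(N\to\infty,\ b>0),\label{H1}\\
&\frac{\varphi_N(b)}{\ln(1/b)}\to c_\infty<\infty\quad
(b\to0,\ \text{uniformly in }N).\label{H2}
\end{align}
By convexity the convergence in (\ref{H1}) is locally uniform. At temperature
$T=1/\beta$, the Gibbs energy and specific heat per particle are
$e(\beta)=-\varphi'(\beta)$ and $c(\beta)=\beta^2\varphi''(\beta)$. With
\begin{align}
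\Delta(b)&=\varphi(b)-\varphi(\beta)+e(\beta)(b-\beta),\nonumber\\
J(t)&=t-1-\ln t,\nonumber
\end{align}
we define
\begin{equation}
c^*(\beta)=\max\left\{\beta e(\beta),\
\sup_{b\ne\beta}\frac{\Delta(b)}{J(b/\beta)}\right\},
\label{cstar}
\end{equation}
and we set $c^*=\infty$ where $\varphi$ is not differentiable. For smooth
$\varphi$ one has $\Delta(b)=\int_\beta^b(b-y)c(y)y^{-2}dy$, and $J(b/\beta)$ is the
same integral with $c=1$. The ratio in (\ref{cstar}) is thus a weighted mean of the
specific heat between two temperatures. The limits $b\to\beta$ and $b\to0$ give
$c^*\ge c(\beta)$ and $c^*\ge c_\infty\ge D/2$.

We shall prove the following three statements, in which $q_N>1$ and $a_N$ may
depend on $N$ in any way.

(I)~Let $0<\beta<\infty$. If the law of $p_1$ tends to the Maxwellian of inverse
temperature $\beta$, or to a mixture of Maxwellians with $\beta$ in the support of
the mixing law, then
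\begin{equation}
\limsup_{N\to\infty}N(q_N-1)\le\frac{1}{c^*(\beta)} .
\label{new}
\end{equation}
Conversely, if (\ref{new}) holds with strict inequality, $a_N$ can be chosen so
that $p_1$ tends to that Maxwellian and $U/N\to e(\beta)$.

(II)~If the law of $p_1$ tends to a $q$-Gaussian of index $q_m>1$, then the
specific heat is the same at all temperatures, and $e(\beta)=c_\infty/\beta$.

(III)~Suppose that $c^*(\beta)>c_\infty$ for all $\beta$, and fix $0<u_1<u_2$ and
$\delta>0$. There are constants $\theta>0$, $T_*>1$ and $N_0$, independent of $q$
and $a$, such that every Tsallis state with $N\ge N_0$ and
\begin{equation}
\Prob(u_1\le|p_1|\le u_2)\ge\delta
\label{window}
\end{equation}
satisfies, for all $u>0$ and $t\ge T_*$,
\begin{equation}
\Prob(|p_1|>u)\le2e^{-u^2/2t}+t^{-\theta N}.
\label{tail}
\end{equation}
In particular, every limit law of $p_1$ has tails bounded by those of a Gaussian,
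up to a constant factor.

Condition (\ref{window}) only asks that some of the probability remain at finite,
nonzero momenta. According to (I), the constant $2/D$ of \cite{lutsko-boon} is to
be replaced by $1/c^*$, and no smaller constant will do. At a first-order
transition, or at a critical point with divergent specific heat, $c^*=\infty$ and
even the order of the bound changes, to $q-1=o(1/N)$. We make no claim about
existence when (\ref{new}) is an equality.

The proofs rest on a bound for $w$ which holds for every $N$ and every potential.
Integrating over the momenta in (\ref{mix}) gives
\begin{equation}
w(b)=\frac{1}{\Gamma(\nu)}
\left\langle[b(a+V)]^{\nu}e^{-b(a+V)}\right\rangle ,
\end{equation}
where $x$ is distributed with density proportional to $(a+V)^{-\nu}$. Since
$y^\nu e^{-y}\le\nu^\nu e^{-\nu}$ and
$\Gamma(\nu)\ge\sqrt{2\pi/\nu}\,\nu^\nu e^{-\nu}$, it follows that
\begin{equation}
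w(b)\le\sqrt{\nu/2\pi}\le\sqrt s .
\label{ceiling}
\end{equation}
This already displays the mechanism at finite $N$. If $C_N(b)$ is the total Gibbs
heat capacity, then $(\ln w)''=(C_N-s)/b^2$. For $b_1<\beta<b_2$, let $G$ be the
tent function which vanishes at $b_1$ and $b_2$ and has its apex
$(\beta-b_1)(b_2-\beta)/(b_2-b_1)$ at $\beta$. Two integrations by parts, with
(\ref{ceiling}) at $b_1$ and $b_2$, yield
\begin{equation}
w(\beta)\le\sqrt s\,\exp\left\{-\int_{b_1}^{b_2}G(b)\,[C_N(b)-s]\,
\frac{db}{b^2}\right\}.
\end{equation}
A temperature is thus exponentially suppressed when the heat capacity exceeds $s$
on average around it, whatever the value of $a$.

Consider now any sequence of Tsallis states with $N\to\infty$. Put
$\tau_N=N/s_N$, which is less than $2/D$ and has the same limit points as
$N(q_N-1)$, and put $\xi_N=a_N/s_N$. Up to an additive constant, $s_N^{-1}\ln w$
equals
\begin{equation}
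g_N(b)=\ln b-\xi_Nb+\tau_N\varphi_N(b).
\end{equation}
Pass to a subsequence along which $\tau_N\to\tau$ and $\mu_N$ converges weakly on
the compact interval $[0,\infty]$ to a law $\mu$. Suppose that $\beta\in(0,\infty)$
is in the support of $\mu$. Every small interval about $\beta$ has
$\mu_N$-probability bounded away from zero for large $N$, so there are points
$\beta_N\to\beta$ with $w(\beta_N)\ge1/N$. By (\ref{ceiling}), for all $b$,
\begin{equation}
g_N(b)-g_N(\beta_N)\le s_N^{-1}\ln(N\sqrt{s_N})\to0 .
\label{approxmax}
\end{equation}
The choice $b=\beta/2$ shows that $\xi_N$ is bounded, and we may assume that
$\xi_N\to\xi\ge0$. Then (\ref{approxmax}) says that $\beta$ is a global maximum of
\begin{equation}
g(b)=\ln b-\xi b+\tau\varphi(b).
\end{equation}
Along the subsequence now fixed, the same argument applies to every point of the
support of $\mu$ in $(0,\infty)$, with the same function $g$.

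If $\tau>0$, maximality gives
$\tau\varphi'(\beta^+)\le\xi-1/\beta\le\tau\varphi'(\beta^-)$. As $\varphi$ is
convex, it must be differentiable at $\beta$, and $\xi=1/\beta-\tau e(\beta)$.
Consequently
\begin{equation}
g(b)-g(\beta)=\tau\Delta(b)-J(b/\beta).
\end{equation}
This is nonpositive for all $b$, and $\xi\ge0$ means $\tau\beta e(\beta)\le1$.
Together these conditions give
\begin{equation}
\tau\le1/c^*(\beta),
\label{tau}
\end{equation}
which also holds when $\tau=0$. Since $\tau$ was an arbitrary limit point,
(\ref{new}) is proved.

For the converse, suppose that $\tau_N\le\bar\tau<1/c^*(\beta)$ for large $N$, and
choose $c'$ with $c^*<c'<1/\bar\tau$. Take $\xi_N=1/\beta-\tau_Ne(\beta)$, which is
positive. Then
\begin{align}
g_N(b)-g_N(\beta)&=\tau_N\Delta_N(b)-J(b/\beta),\nonumber\\
\Delta_N(b)&=\varphi_N(b)-\varphi_N(\beta)+e(\beta)(b-\beta).\nonumber
\end{align}
Given $0<\epsilon<\beta$, we have $\Delta_N(b)\le c'J(b/\beta)$ for all
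$|b-\beta|\ge\epsilon$ once $N$ is large. For small $b$ this follows from
(\ref{H2}) and $c_\infty<c'$. For large $b$ it follows from
$\Delta_N\le e(\beta)(b-\beta)$ and $\beta e(\beta)<c'$. On the remaining compact
set, where $J$ is bounded away from zero, it follows from uniform convergence and
$\Delta\le c^*J$. The state is therefore normalizable, and (\ref{ceiling}) applied
to $w(\beta)$ gives
\begin{equation}
w(b)\le\sqrt{s_N}\,e^{-(1-\bar\tau c')s_NJ(b/\beta)},\qquad
|b-\beta|\ge\epsilon .
\label{conc}
\end{equation}
The integral of the right-hand side over this region tends to zero, even after
multiplication by any fixed power of $b$. Hence $\mu_N$ concentrates at $\beta$, and
it does so for both $\rho$ and $P_q$, whose weights differ by one factor of $b$.
The Gibbs energy per particle obeys
$-\varphi_N'(b)\le2[\varphi_N(b/2)-\varphi_N(b)]/b$ and decreases with $b$, so it is
${\mathcal O}(1+b^{-2})$ uniformly in $N$. By convexity it tends to $e(\beta)$ when
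$N\to\infty$ and $b\to\beta$. Thus $U/N\to e(\beta)$, which completes the proof
of~(I).

A $q$-Gaussian with $q_m>1$ corresponds to a gamma law $\mu$, whose support is the
whole half-line. Every $b>0$ is then a maximum of $g$, so $g$ is constant. This is
impossible for $\tau=0$, and otherwise gives
$\tau\varphi(b)=\xi b-\ln b+\mathrm{const}$. Since $\varphi$ decreases, $\xi=0$, and
(II) follows with $c_\infty=1/\tau$.

If (III) were false, there would be for each integer $k\ge2$ a state with $N\ge k$
which satisfies (\ref{window}) and violates (\ref{tail}) for $\theta=1/k$ and some
$t\ge k$. Extract a subsequence as above. The Maxwellian probability of the window
in (\ref{window}) is a continuous function of $b$ vanishing at $0$ and $\infty$, so
the support of $\mu$ contains a point $\beta\in(0,\infty)$. By (\ref{tau}),
$4\theta_0\equiv1-\tau c_\infty>0$. The numbers $g_N(\beta_N)$ are bounded and
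$\xi_N\ge0$, so (\ref{H2}) provides $b_0<1$ such that, for large $N$,
\begin{equation}
g_N(b)-g_N(\beta_N)\le-2\theta_0\ln(1/b),\qquad b\le b_0 .
\end{equation}
With (\ref{ceiling}) this gives $w(b)\le\sqrt{s_N}\,b^{2\theta_0s_N}$ for
$b\le b_0$. For $t\ge1/b_0$ and large $N$ we obtain
\begin{equation}
\mu_N(b<1/t)\le\frac{t^{-2\theta_0s_N}}{2\theta_0\sqrt{s_N}}\le t^{-\theta_0DN}.
\end{equation}
A Maxwellian with $b\ge1/t$ gives probability at most $2e^{-u^2/2t}$ to $|p_1|>u$.
Thus (\ref{tail}) holds with $\theta=\theta_0D$, a contradiction for large $k$.
Finally, a limit law which is not concentrated at $p_1=0$ gives weight to some
window, and letting $N\to\infty$ in (\ref{tail}) bounds its tail by
$2e^{-u^2/2T_*}$. This proves (III). The argument needs (\ref{H1}) only along a
subsequence of any given sequence of sizes, provided that each such limit
satisfies $c^*>c_\infty$.

The hypothesis of (III) is simple for confined systems. Let the set $V<\infty$ have
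finite volume, let $\langle\cdot\rangle_0$ be the uniform average over it, and put
$\psi_N(b)=N^{-1}\ln\langle e^{-bV}\rangle_0$. Suppose that $\psi_N(1)\ge-A$ for a
constant $A$. Monotonicity and Jensen's inequality give
$-A\max(1,b)\le\psi_N(b)\le0$. Hence (\ref{H2}) holds with $c_\infty=D/2$, and every
sequence of sizes has a subsequence along which the convex functions $\psi_N$
converge to some $\psi$. The kinetic energy contributes exactly $D/2$ to both
entries in (\ref{cstar}). The excess $c^*-D/2$ is therefore given by (\ref{cstar})
with $\psi$ in place of $\varphi$. It vanishes only if $\psi$ is affine with zero
slope. We conclude that
\begin{equation}
c^*(\beta)>D/2\ \text{ for all }\beta,\quad\text{unless $\psi$ is constant.}
\label{dich}
\end{equation}
So the bound of \cite{lutsko-boon} is strictly improved at every temperature, and
fat tails are excluded, for all such systems except the athermal ones. Hard
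spheres show that the exception is necessary.

To verify that $\psi$ is not constant, it is enough to have $\psi(0^+)=0$ and,
under the uniform distribution,
\begin{equation}
\Prob_0(V\le\epsilon N)\le e^{-\gamma N}
\label{rare}
\end{equation}
for some $\epsilon,\gamma>0$ and large $N$, since then
$\psi(b)\le-\min(\gamma,b\epsilon)<0$. We shall use McDiarmid's inequality
\cite{mcdiarmid}: if a function $F$ of $N$ independent variables changes by at most
$d$ when one variable is changed, then
$\Prob(F\le\langle F\rangle-y)\le\exp(-2y^2/Nd^2)$ for $y>0$.

Consider first planar rotors ($D=1$) with
\begin{equation}
V=\sum_{i<j}K_{ij}[1-\cos(x_i-x_j)],\quad \sum_{j\ne i}K_{ij}=1,
\end{equation}
and $K_{ij}=K_{ji}\ge0$. These include the $\alpha$-XY model of \cite{cirto} for
every interaction range and every lattice dimension. Here
$\langle V\rangle_0=N/2$, so $-b/2\le\psi_N(b)\le0$ by Jensen's inequality. With
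$d=2$ we get $\Prob_0(V\le N/4)\le e^{-N/32}$. Hence (III) applies, and the marginal
of (\ref{state}) cannot tend to a fat-tailed $q$-Gaussian for any $q_N$ and $a_N$.

In the mean-field case the threshold can be found in closed form. The known
solution \cite{antoni} gives $-\psi'(b)=(1-m^2)/2$, where $m=0$ for $b\le2$, and
$m=I_1(bm)/I_0(bm)>0$ for $b>2$. In the latter case the variance of $\cos x$ under
the weight $e^{bm\cos x}$ is $1-1/b-m^2$, so that $b(1-m^2)>1$. For $\beta\le1$ the
function $\psi(b)+(\beta/2)\ln b$ therefore increases for $b<\beta$ and decreases
for $b>\beta$. This gives $\Delta(b)\le\frac12(1+\beta)J(b/\beta)$. Since
$\beta e(\beta)=(1+\beta)/2$, the sharp bound (\ref{new}) is
\begin{equation}
\limsup_{N\to\infty}N(q_N-1)\le\frac{2T}{1+T},\qquad T\ge1 .
\end{equation}
At these temperatures $c=1/2$, so both (\ref{old}) and the local condition on the
heat capacity would allow values up to $2$.

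Consider next a fluid in a cube, at any fixed density $n$, with a pair potential of
Lennard-Jones type. By this we mean that $v(r)$ is bounded outside each
neighborhood of the origin, that $v(r)\ge A_1r^{-D-\eta}$ for $r\le r_1$, and that
$|v(r)|\le A_2r^{-D-\eta}$ for large $r$, with $A_1,\eta>0$. Such potentials are
stable (\cite{ruelle}, Sec.~3.2): the sum $W$ over pairs satisfies $W\ge-BN$. Let
$\omega$ be the volume of the unit ball. For small $r$, the configurations with all
distances larger than $r$ have probability at least $(1-n\omega r^D)^N$, and on them
$W\le B(r)N$ by the decay of $v$. As $V=W-\operatorname{ess\,inf}W$, we find
\begin{equation}
\psi_N(b)\ge\ln(1-n\omega r^D)-b\,[B(r)+B].
\end{equation}
Thus $\psi_N(1)$ is bounded below, $\psi(0^+)=0$, and
$\operatorname{ess\,inf}W\le B_0N$ for a constant $B_0$.

To obtain (\ref{rare}), divide the cube into equal cubic cells whose side tends to
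a small value $\ell$, and put $\lambda=n\ell^D\le1$. Let $Y$ be $N$ minus the number
of occupied cells. Then
$\langle Y\rangle_0/N\to1-(1-e^{-\lambda})/\lambda\ge\lambda/3$, and $d=1$, so
$Y\ge\lambda N/4$ except with exponentially small probability. At least $Y$ pairs
share a cell. Subtracting $\frac12A_1r^{-D-\eta}$ from $v$ on $r\le r_1$ leaves a
potential of the same type, which is again stable. It follows that, when
$Y\ge\lambda N/4$,
\begin{equation}
V\ge(A_3\,\ell^{-\eta}-B_1)N ,
\end{equation}
where $A_3>0$ and $B_1$ do not depend on $\ell$ or $N$. A small enough $\ell$ gives
(\ref{rare}), and (III) holds for the fluid.

Confinement is not essential. For a Fermi-Pasta-Ulam chain with one fixed and one
free end, and bond energy $r^2/2+r^4/4$, the function $\varphi_N$ is independent of
$N$ and $c_\infty=3/4$. The equipartition identity
$\langle r^2\rangle+\langle r^4\rangle=T$ gives $e=3T/4+\langle r^2\rangle/4$. Hence
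$c^*\ge\beta e>c_\infty$, and (III) applies again.

Neither condition in (III) can simply be dropped. Take independent particles on a
line in the potential $x^2(1+\frac12\sin\ln|x|)$. Then
$Z_N(b)=[\chi(b)/b]^N$, where $\chi$ is periodic in $\ln b$. It is not constant,
because the potential increases with $|x|$ and is not a pure power. For
$s=N+\kappa$ and $a=1$ we have $w\propto b^\kappa e^{-b}\chi(b)^N$. In the limit the
weight sits on the maxima of $\chi$, each period carrying a mass of order
$b^\kappa$ as $b\to0$. The tail of $p_1$ is then of order $u^{-2\kappa}$, although
the specific heat is not constant. As for (\ref{window}), take rotors with $\nu$
fixed and $a=N$. Then $V/N\to1/2$ in probability, and $b(a+V)$ has a fixed gamma
law, so $p_1/\sqrt N$ does tend to a $q$-Gaussian. However, a single rotor then
carries a kinetic energy of the order of the potential energy of the whole system.

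Nothing is gained by taking $q<1$. In that case $f\propto(a-H)_+^{r}$ with $r>0$.
At fixed $x$ the variable $p_1^2/[2(a-V)]$ has a beta law with parameters $1/2$ and
$M-1/2$, where $M=r+1+DN/2$. Therefore
$\langle p_1^{2k}\rangle\le(2k-1)!!\,(a/M)^k$, and
$a/M=\langle p_1^2\rangle+\langle V\rangle/M\le2\langle H\rangle/DN$. When the energy
is extensive, all moments are bounded by those of a fixed Maxwellian.

The remedy proposed in \cite{plastino} is directed at divergent integrals, and the
obstruction found here is of another kind. By (\ref{H2}) and (\ref{mix}), when
$N(q-1)$ tends to a value between $1/c^*(\beta)$ and $1/c_\infty$, the
$q$-partition function converges for all $a>0$ and large $N$. Nevertheless no value
of $a$ produces the temperature $1/\beta$. A regularization which leaves convergent
integrals unchanged cannot alter this, nor can it alter (\ref{tail}) in that range.
Our results do not bear on the time-averaged histograms reported in \cite{cirto} as
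a dynamical phenomenon. They show that, if these fat tails persist as
$N\to\infty$, they are not those of a marginal of the $N$-body Tsallis
distribution.

\end{document}
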